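\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}

\title{Dense invertible groups and spectra with empty interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ph}{\widehat}
\newcommand{\Proof}{\noindent{\bf Proof}\ }
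\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
In \cite{DF}, Dales and Feinstein obtained a compact set $Y\subseteq\C^2$ such that
$P(Y)$ has dense invertible group and proper Shilov boundary, by forcing countably many
polynomials to have spectra with empty interior. We determine how far their theorem
extends. After a natural normalization, an $F_\sigma$ family of polynomials can be
treated in this way if and only if it is polar; with $R(Y)$ in place of $P(Y)$, the same
holds for arbitrary families. We also prove that the projections of a non-trivial
polynomial hull have interior points in all directions outside a pluripolar set, and
that, in every commutative, unital Banach algebra with proper Shilov boundary, the
spectrum of almost every element has an interior point.
\end{abstract}

\section{Introduction}

In \cite{Stolz}, Stolzenberg found a non-trivial polynomial hull in $\C^2$ that contains
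no analytic disk. Disks are excluded because both coordinate projections of the hull
have empty interior. Answering a question from \cite{DawsonFein}, Dales and Feinstein
\cite[Theorem 1.1]{DF} passed from the two coordinates to a countable family of
polynomials. They produced a compact set $Y$ in the boundary of the bidisk, with
$0\in\ph Y$, such that each member of the family maps $\ph Y$ onto a set with empty
interior. For a suitable family, this makes the invertible group dense in $P(Y)$.
(On the relation between such spectra and dense invertible groups, see also \cite{CS}.)

The theorem has since been refined in several ways. Izzo, building also on work of Duval
and Levenberg \cite{DL}, showed that the algebra may have a large Gleason part and many
bounded point derivations \cite{Izzo1}, or a one-point part off the Shilov boundary
\cite{Izzo3}, and that in $\C^3$ the set $Y$ may be a Cantor set \cite{Izzo2}. Cole,
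Ghosh and Izzo \cite{CGI} gave an example in $\C^3$ with only one-point parts. In these
works, too, the spectra that are prescribed to have empty interior are countable in
number. In the other direction, Alexander \cite{Alexander} showed that some coordinate
projection of a non-trivial hull has positive area. We know of no earlier result that
supplies interior points.

This leaves open which families of polynomials can take the place of the countable one,
and even whether the family of all polynomials can. We show that the dividing line is
given by logarithmic potential theory: polar families can be prescribed, and no others
can. In particular, a commutative, unital Banach algebra in which {\it every} spectrum
has empty interior cannot have a proper Shilov boundary.

We first fix notation; for background on uniform algebras, see \cite{Gamelin}.
Let $A$ be a commutative, unital, complex Banach algebra. We write $\Phi_A$ for its
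maximal ideal space, $\Gamma_A$ for its Shilov boundary and $\Inv A$ for its invertible
group, and we use the same symbol for an element and its Gelfand transform. As in
\cite{DF}, $A$ {\it has dense invertibles} if $\Inv A$ is dense in $A$. The spectrum
$\sigma(f)$ of $f\in A$ is {\it thin} if it has empty interior.

The uniform norm on a set $E$ is $|\cdot|_E$, and the Euclidean norm on $\C^n$ is
$|\cdot|$. For compact $Y\subseteq\C^n$, the algebras $P(Y)$ and $R(Y)$ are the uniform
closures on $Y$ of the polynomials and of the quotients $p/q$ of polynomials with $q$
zero-free on $Y$. Their maximal ideal spaces are the polynomial hull $\ph Y$ and the
rational hull $h_r(Y)$. The closed unit bidisk is $\Delta$, and $\partial\Delta$ is its
topological boundary.

Let $\cP=\C[z,w]$, with the norm $\|p\|=|p|_\Delta$, and let $\cP_d$ consist of the
polynomials of degree at most $d$. As $\cP$ is $\sigma$-compact, so are its $F_\sigma$
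subsets. For a Borel probability measure $\rho$ on $\cP$, set
\[
U_\rho(p)=\int\log^+\frac1{\|p-q\|}\,d\rho(q)\qquad(p\in\cP)\,.
\]
This function is lower semi-continuous. A set $\cS\subseteq\cP$ is {\it polar} if
$U_\rho=\infty$ on $\cS$ for some $\rho$. Points are polar, and the class of polar sets
is closed under countable unions and under Lipschitz maps $\cP\to\cP$. For
$E\subseteq\C$, the family $\{z+\lambda w:\lambda\in E\}$ is polar exactly when $E$ is
polar in the classical sense, that is, has outer logarithmic capacity zero.

Order the monomials first by degree and then by the power of $z$, so that we may speak
of monic polynomials. Call $p\in\cP$ {\it primitive} if $p$ is monic, $p(0)=0$, and $p$
is not of the form $h\circ q$ with $q\in\cP$ and $h$ a polynomial in one variable of
degree at least $2$. Each non-constant polynomial equals $h\circ q$ for some primitive
$q$ and some non-constant $h$, and a compact plane set has empty interior if and only if
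its image under $h$ does. So nothing is lost by considering only primitive polynomials.

Here is our main result.

\begin{theorem}\label{main}
Let $\cS$ be a set of primitive polynomials. Then the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\cS$ is polar.
\item[\rm(b)] There is a compact set $Y\subseteq\partial\Delta$ such that $0\in h_r(Y)$,
$R(Y)$ has dense invertibles, and each $p\in\cS$ has thin spectrum in $R(Y)$.
\item[\rm(c)] There are a commutative, unital Banach algebra $A$ with dense invertibles
and elements $f,g\in A$, with a common zero in $\Phi_A$ but none in $\Gamma_A$, such that
$p(f,g)$ has thin spectrum for each $p\in\cS$.
\end{enumerate}
If $\cS$ is an $F_\sigma$ set, then they are also equivalent to the following.
\begin{enumerate}
\item[\rm(d)] There is a compact set $Y\subseteq\partial\Delta$ such that $0\in\ph Y$,
$P(Y)$ has dense invertibles, and $p(\ph Y)$ has empty interior for each $p\in\cS$.
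\end{enumerate}
\end{theorem}

Each of (b) and (d) implies (c), with $f=z$ and $g=w$. In this section we carry out the
constructions that lead from (a) to (d) and to (b). That (c) implies (a) is proved in
Section 2. The $F_\sigma$ hypothesis is used only to get (d) from (a); we do not know
whether it is needed there.

We start with a discretization, of a kind familiar from proofs of Evans's theorem in
potential theory.

\begin{lemma}\label{discrete}
Let $K\subseteq\cP$ be non-empty and compact, with $\diam K\le1$, and suppose that
$U_\rho>M$ on $K$. Then there are $n\in\N$ and $q_1,\dots,q_n\in K$ such that
\[
|q_1(x)\cdots q_n(x)|\le(2\re^{-M})^n
\]
whenever $x\in\Delta$ is a zero of some member of $K$.
\end{lemma}

\Proof
Set $k_L(p,q)=\min\{L,\log^+(1/\|p-q\|)\}$, a bounded Lipschitz function. The continuous
functions $\int k_L(\cdot,q)\,d\rho(q)$ increase to $U_\rho$ as $L\to\infty$, so one of
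them has minimum greater than $M$ on $K$. Fix this $L$. Since $\cP$ is separable, it has
countable Borel partitions into sets of arbitrarily small diameter, and so we may replace
$\rho$ by a finitely supported probability measure with rational weights. Thus there are
$q_1',\dots,q_n'\in\cP$ with $\sum_ik_L(p,q_i')>nM$ for all $p\in K$. Let $q_i$ be a
point of $K$ nearest to $q_i'$. For $p\in K$ we have
\[
\|p-q_i\|\le\min\{1,2\|p-q_i'\|\}\le2\exp(-k_L(p,q_i'))\,.
\]
If $x\in\Delta$ and $p(x)=0$, then $|q_i(x)|\le\|p-q_i\|$, and the result follows.
\QED

We shall use the maximum principle on analytic varieties \cite[Chapter III, B]{GR} in the
following form. If $F$ is entire on $\C^2$, $F(0)=1$ and $V=\{x\in\Delta:F(x)=1\}$, then
$V$ meets $\partial\Delta$, and
\begin{equation}\label{maxvar}
|f(0)|\le|f|_{V\cap\partial\Delta}\quad\text{for all $f$ holomorphic near $V$.}
\end{equation}

\noindent{\bf Proof that (a) implies (d) and (b)}\
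Let $\cS'$ be the union of $\cS$ and the set of polynomials with coefficients in
$\Q+\ri\Q$, and put
\[
\cZ=\Bigl\{1-\frac{p-p(0)}a:\ p\in\cS',\ a\in(\Q+\ri\Q)\setminus\{0\}\Bigr\}\,.
\]
Each member of $\cZ$ takes the value $1$ at $0$, and $\cZ$ is polar. Fix $\rho$ with
$U_\rho=\infty$ on $\cZ$. If no member of $\cZ$ has a zero on a set $X$, then $p(X)$ has
empty interior for all $p\in\cS'$, and hence the polynomials that are zero-free on $X$
are dense in $\cP$.

Suppose first that $\cS$ is an $F_\sigma$ set. Then $\cZ=\bigcup_{j\ge1}K_j$, where each
$K_j$ is non-empty and compact, with $\diam K_j\le1$. We follow the inductive scheme of
\cite{DF}, but remove the zeros of a whole family $K_j$ at each step. We construct entire
functions $F_j$ with $F_j(0)=1$ such that the sets
\[
X_j=\{x\in\Delta:\Rea F_j(x)\ge1/2\}
\]
decrease, and such that no member of $K_j$ has a zero on $X_j$.

Take $F_0=1$. Given $F_{j-1}$, choose $N\in\N$ with $\re^{-N/2}\|q\|\le1/4$ for all
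$q\in K_j$, and set $H=\exp(N(F_{j-1}-1))$. Next choose $M$ with
$2\re^{-M}|H|_\Delta\le1/4$, take $q_1,\dots,q_n\in K_j$ from Lemma \ref{discrete}, and
set $F_j=H^nq_1\cdots q_n$. Then $F_j(0)=1$, while $|F_j|\le4^{-n}$ both on
$\Delta\setminus X_{j-1}$ and at all zeros in $\Delta$ of members of $K_j$. This completes
the inductive step.

Set $X=\bigcap_jX_j$ and $Y=X\cap\partial\Delta$. Each $X_j$ is polynomially convex,
being defined in $\Delta$ by $|\exp(-F_j)|\le\re^{-1/2}$, and so $\ph Y\subseteq X$. Since
$X_j$ contains $\{x\in\Delta:F_j(x)=1\}$, the set $Y$ is non-empty, and (\ref{maxvar})
gives
\[
|p(0)|\le\lim_j|p|_{X_j\cap\partial\Delta}=|p|_Y\qquad(p\in\cP)\,.
\]
Thus $0\in\ph Y$. No member of $\cZ$ has a zero on $\ph Y$, so (d) holds.

Now let $\cS$ be any polar set. Write $\cP_d^1=\{p\in\cP_d:p(0)=1\}$. Cover $\cZ$ by sets
$O_j$ $(j\in\N)$ of diameter at most $1$, where $O_j$ meets $\cZ$ and is relatively open
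in some $\cP^1_{d_j}$. Set $B_j=\sup\{\|q\|:q\in O_j\}\ge1$, and choose positive
rationals $c_j$ with $\sum_jc_j\log B_j\le1$. The sets
\[
G_j=\{p\in O_j:U_\rho(p)>\log2+2/c_j\}
\]
cover $\cZ$, and $G_j$ is open in $\cP^1_{d_j}$. Choose non-empty compact sets
$K_{j,1}\subseteq K_{j,2}\subseteq\cdots\subseteq G_j$ whose interiors in $\cP^1_{d_j}$
cover $G_j$.

Fix $m\in\N$. For $j\le m$, let $Q_j$ be the product of the $n_j$ polynomials given by
Lemma \ref{discrete} for $K_{j,m}$ and $M=\log2+2/c_j$. Choose $N\in\N$ such that the
numbers $Nc_j/n_j$ are integers, and set
\[
F_m=\prod_{j=1}^mQ_j^{Nc_j/n_j}\,,\qquad V_m=\{x\in\Delta:F_m(x)=1\}\,.
\]
Then $F_m(0)=1$. If $j\le m$ and $x\in\Delta$ is a zero of a member of $K_{j,m}$, then
$\log|F_m(x)|\le N(-2+1)<0$, and so $x\notin V_m$.

Let $V=\bigcap_l\overline{\bigcup_{m\ge l}V_m}$ and $Y=V\cap\partial\Delta$. We claim
that no $p\in G_j$ has a zero on $V$. Otherwise, along a subsequence, there are
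$x_m\in V_m$ with $p(x_m)\to0$. The polynomials $(p-p(x_m))/(1-p(x_m))$ then tend to $p$
in $\cP^1_{d_j}$, so they lie in $K_{j,m}$ for large $m$. But they vanish at
$x_m\in V_m$, which is impossible. In particular, no member of $\cZ$ has a zero on $V$.

For large $m$, a given neighbourhood of $V$ contains $V_m$, and a given neighbourhood of
$Y$ contains $V_m\cap\partial\Delta$. By (\ref{maxvar}), $Y$ is non-empty and
$|f(0)|\le|f|_Y$ for all $f$ holomorphic near $V$. Taking $f=1/p$, we obtain
$|p(0)|\ge\min_Y|p|$ for all polynomials $p$ that are zero-free on $V$, and then, by
density, for all $p\in\cP$. Hence $0\in h_r(Y)$. Finally, the spectrum of $p$ in $R(Y)$
is $p(Y)$, and the quotients of two polynomials that are both zero-free on $Y$ are dense
in $R(Y)$. Thus (b) holds.
\QED

\noindent{\bf Remarks}
\begin{enumerate}
\item[(a)] For countable $\cS$, statement (d) is what the construction in \cite{DF}
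provides.
\item[(b)] For compact $E\subseteq\C$, the theorem says that all the projections
$z+\lambda w$ $(\lambda\in E)$ of $\ph Y$ can be given empty interior precisely when $E$
has logarithmic capacity zero. So some Cantor sets of directions are allowed, but the
middle-thirds set is not. For linear polynomials, the necessity holds even without dense
invertibles, by Theorem \ref{open}.
\end{enumerate}

\section{Interior points of spectra}

Throughout this section, $A$ is a commutative, unital Banach algebra,
$F=(f_1,\dots,f_n)\in A^n$, and $X=F(\Phi_A)\subseteq\C^n$. Thus $\sigma(p(F))=p(X)$ for
each polynomial $p$ in $n$ variables.

Let $x\in\Phi_A$, let $0<r<\dist(F(x),F(\Gamma_A))$, and set
$\Sigma=\{y\in\Phi_A:|F(y)-F(x)|=r\}$. Rossi's local maximum modulus principle
\cite[Chapter III, \S8]{Gamelin} gives
\begin{equation}\label{rossi}
|h(x)|\le|h|_\Sigma\qquad(h\in A)\,.
\end{equation}
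By Bishop's theorem \cite[Chapter II, \S2]{Gamelin}, $x$ therefore has a Jensen measure
on $\Sigma$, that is, a probability measure $\mu$ with $\log|h(x)|\le\int\log|h|\,d\mu$
for all $h\in A$. For invertible $h$ equality holds, as one sees by considering $h^{-1}$.

We iterate these measures along a sequence of shrinking spheres. Martingales built from
Jensen measures are a known tool; see, for example, \cite{BS}. We need the standard
selection theorem (see \cite[\S12.C]{Kechris}) that a closed subset of a product of two
compact metric spaces contains the graph of a Borel map defined on its first projection.

\begin{lemma}\label{chain}
Let $\xi_0\in X$ and $0<R\le\dist(\xi_0,F(\Gamma_A))$. Let $\Omega$ be the compact space
of sequences $\omega=(\xi_k)_{k\ge0}$ in $X$ that start at $\xi_0$ and satisfy
$|\xi_k-\xi_{k-1}|=2^{-k}R$ for $k\ge1$. There is a Borel probability measure $\PP$ on
$\Omega$, with expectation $\EE$, that has the following property. If $p$ is a polynomial
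with no zero on $X$, if $\delta>0$ and $0<\theta<1$, and if
\[
\tau=\min\{k\ge0:|p(\xi_k)|>\delta\theta^k\}\,,
\]
then $|p(\xi_0)|\ge\delta\theta^{\,\EE\tau}$.
\end{lemma}

\Proof
Set $D_k=\{\xi\in X:|\xi-\xi_0|\le(1-2^{-k})R\}$. For $k\ge1$, consider the pairs
$(\xi,\mu)$, where $\xi\in D_{k-1}$ and $\mu$ is a probability measure on $D_k$, such that
\[
\int\bigl(|\eta-\xi|-2^{-k}R\bigr)^2d\mu(\eta)=0
\quad\text{and}\quad
\log|p(\xi)|=\int\log|p|\,d\mu
\]
for every polynomial $p$ with no zero on $X$. With the weak-$*$ topology on measures,
these pairs form a closed set. Every $\xi\in D_{k-1}$ occurs in such a pair: take the
image under $F$ of a Jensen measure as above, with $F(x)=\xi$ and $r=2^{-k}R$. So we may
select $\mu=\mu_{k,\xi}$ as a Borel function of $\xi$.

Let $\PP$ be the law of the Markov chain that starts at $\xi_0$ and has these transition
measures. If $p$ has no zero on $X$, then $(\log|p(\xi_k)|)$ is a bounded martingale and
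$\tau$ is a bounded stopping time. By optional stopping,
$\log|p(\xi_0)|=\EE\log|p(\xi_\tau)|\ge\log\delta+\EE\tau\,\log\theta$.
\QED

The measure $\PP$ does not depend on $p$. If $p$ is zero-free on $X$ but small at
$\xi_0$, then on average the chain stays very close to the zero set of $p$ for many
steps. In $\C^2$, B\'ezout's theorem shows that a single path can do this for essentially
only one irreducible curve of a given degree. The distribution of that curve will be our
measure $\rho$.

\begin{theorem}\label{polar}
Let $n=2$, and suppose that $W=X\setminus F(\Gamma_A)$ is not contained in an algebraic
curve. Then the primitive polynomials $p$ for which $p(X)$ has empty interior form a
polar set.
\end{theorem}

\Proof
Fix a monomial of degree $d\ge1$, and let $\cM$ be the finite-dimensional affine space of
monic polynomials with this leading monomial. The reducible members of $\cM$ form a closed
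set, as is seen by normalizing the factors and passing to a subsequence. Hence the
irreducible members are covered by the interiors of countably many closed Euclidean balls
in $\cM$, each consisting of irreducible polynomials. Fix such a ball $\cK$ and a point
$\xi_0\in W$. We claim that there are a probability measure $\rho$ on $\cK$ and a
constant $C$ such that
\begin{equation}\label{key}
\log\frac1{|p(\xi_0)|}\le C\,(1+U_\rho(p))
\quad\text{for all $p\in\cK$ with no zero on $X$.}
\end{equation}

Set $m=d^2$, and let $B$ be a closed ball containing $X$. Distinct members of $\cK$ are
coprime, and so have at most $m$ common zeros. Recall the \L ojasiewicz inequality
\cite[Corollary 2.6.7]{BCR}: if $\phi$ and $\psi$ are continuous semi-algebraic functions
on a compact semi-algebraic set, and $\psi$ vanishes wherever $\phi$ does, then
$|\psi|^N\le C_1|\phi|$ for some $N\in\N$ and some $C_1$. We apply this on
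$\cK^2\times B^{m+1}$. As all norms on $\cP_d$ are equivalent, we obtain
\begin{equation}\label{loj}
\Bigl(\|p-q\|\min_{i\ne j}|y_i-y_j|\Bigr)^N\le C_1\sum_{i=0}^m\bigl(|p(y_i)|+|q(y_i)|\bigr)
\end{equation}
for all $p,q\in\cK$ and $y_0,\dots,y_m\in B$.

Use Lemma \ref{chain} with $R=\dist(\xi_0,F(\Gamma_A))$, $\delta=1$ and $\theta=4^{-N}$.
For $\omega\in\Omega$ and $k\ge0$, set
\[
T_k(\omega)=\{p\in\cK:|p(\xi_j)|\le\theta^j\ \text{for}\ 0\le j<k\}\,.
\]
These compact sets decrease with $k$, and $T_0(\omega)=\cK$. For $i<j$ we have
\[
|\xi_j-\xi_i|\ge R\bigl(2^{-i-1}-2^{-i-2}-\dots-2^{-j}\bigr)=2^{-j}R\,.
\]
If $k>m$ and $p,q\in T_k(\omega)$, then (\ref{loj}), applied at the points
$\xi_{k-m-1},\dots,\xi_{k-1}$, gives
\[
\bigl(2^{-k}R\,\|p-q\|\bigr)^N\le2(m+1)C_1\,4^{-N(k-m-1)}\,.
\]
So there is a constant $C_2\ge1$ such that
\begin{equation}\label{diam}
\diam T_k(\omega)\le C_22^{-k}\qquad(k\ge0,\ \omega\in\Omega)\,.
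\end{equation}

There is a Borel map $\omega\mapsto q_\omega\in\cK$ such that $q_\omega$ belongs to every
non-empty $T_k(\omega)$. Indeed, $\{(\omega,p):p\in T_k(\omega)\}$ is closed, and so is
its projection $\Omega_k$. Select from $T_k(\omega)$ on $\Omega_k\setminus\Omega_{k+1}$,
and from $\bigcap_kT_k(\omega)$ on $\bigcap_k\Omega_k$. Let $\rho$ be the distribution of
$q_\omega$ under $\PP$.

Let $p\in\cK$ have no zero on $X$, and let $\tau$ be its stopping time. Then
$p\in T_{\tau(\omega)}(\omega)$, and so $\|p-q_\omega\|\le C_22^{-\tau(\omega)}$ by
(\ref{diam}). Lemma \ref{chain} now gives
\[
\log\frac1{|p(\xi_0)|}\le2N\log2\cdot\EE\tau\le2N\bigl(\log C_2+U_\rho(p)\bigr)\,,
\]
which proves (\ref{key}).

Let $\rho'$ be the image of $\rho$ under $q\mapsto q-q(0)$. This map has Lipschitz
constant at most $2$, so $U_\rho(q)\le\log2+U_{\rho'}(q-q(0))$. Let $\xi_0$ run through a
countable dense subset $W_0$ of $W$, and let $\cK$ run through the chosen balls for all
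leading monomials. We obtain countably many measures $\rho'$. It remains to show that, if
$p$ is primitive and $p(X)$ has empty interior, then $U_{\rho'}(p)=\infty$ for one of
them.

Since $p$ is not a composite $h\circ q$ with $\deg h\ge2$, the polynomial $p-a$ is
irreducible for all but finitely many $a\in\C$. This is a classical theorem of Bertini;
see \cite{Stein}. By the hypothesis on $W$, the set $p(W)$ is infinite, and hence so is
$p(W_0)$. Thus there is $\xi_0\in W_0$ such that $p-p(\xi_0)$ lies in the interior of one
of the balls $\cK$. Take $a_i\notin p(X)$ with $a_i\to p(\xi_0)$. For large $i$ we have
$p-a_i\in\cK$, and, since $p(0)=0$, it follows from (\ref{key}) that
\[
\log\frac1{|p(\xi_0)-a_i|}\le C\bigl(1+\log2+U_{\rho'}(p)\bigr)\,.
\]
Therefore $U_{\rho'}(p)=\infty$.
\QED

\noindent{\bf Completion of the proof of Theorem \ref{main}}\
Assume (c), and set $F=(f,g)$. Take $x\in\Phi_A$ with $F(x)=0$. By Theorem \ref{polar},
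it suffices to show that $W$ lies in no algebraic curve; we argue as in
\cite[Theorem 1.2]{DF}. Suppose that $W$ lies in a curve $Z$. Choose a linear form $\ell$
whose kernel meets $Z$ in a finite set, and then choose $r$ with
$0<r<\dist(0,F(\Gamma_A))$ such that no point of this finite set has norm $r$. Then
$\ell(F)$ vanishes at $x$ and has no zero on $\Sigma=\{|F|=r\}$. However, (\ref{rossi})
gives $|h(x)|\ge\min_\Sigma|h|$ for all $h\in\Inv A$, and hence, by density, for all
$h\in A$. This contradiction proves (a).
\QED

We turn to linear combinations of any number of elements. For $\lambda,\xi\in\C^n$, write
$\lambda\cdot\xi=\sum_j\lambda_j\xi_j$. A subset of $\C^n$ is {\it pluripolar} if some
plurisubharmonic function on $\C^n$, not identically $-\infty$, equals $-\infty$ on it.
Such sets have Lebesgue measure zero.

\begin{theorem}\label{open}
Let $n\ge2$. Suppose that $f_1,\dots,f_n$ have a common zero in $\Phi_A$, and that
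$|F|\ge R>0$ on $\Gamma_A$.
\begin{enumerate}
\item[\rm(i)] For each $\varepsilon>0$, the spectrum $\sigma(\lambda\cdot F)$ contains the
disk $\{a\in\C:|a|\le\varepsilon R\}$ for all unit vectors $\lambda$ outside a set of
normalized surface measure at most $2200(n-1)\varepsilon^2$.
\item[\rm(ii)] The point $0$ is interior to $\sigma(\lambda\cdot F)$ for all
$\lambda\in\C^n$ outside a pluripolar set.
\end{enumerate}
\end{theorem}

For (ii) we use three facts from pluripotential theory; the first two are in \cite{BT}.
First, a Borel set is pluripolar if all its compact subsets are. Second, if $K$ is a
non-pluripolar compact subset of an open ball, then there is a plurisubharmonic function
$u$ on the ball, with $-1\le u\le0$, such that $(dd^cu)^n$ is a non-zero finite measure
carried by $K$. Third, by the Chern--Levine--Nirenberg inequality
\cite[Chapter III, Proposition 3.11]{Demailly}, if $\phi\not\equiv-\infty$ is
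plurisubharmonic on a domain $D$ and $L\subseteq D$ is compact, then
$\int_L|\phi|\,(dd^cu)^n$ is bounded uniformly over all plurisubharmonic $u$ on $D$ with
$-1\le u\le0$. In particular, these measures give no mass to hyperplanes.

\begin{lemma}\label{slabs}
Let $n\ge2$, and let $K$ be a non-pluripolar compact subset of the closed unit ball of
$\C^n$. There are a non-zero finite positive measure $\nu$ on $K$ and a constant $C$ such
that, for every sequence $(e_j)$ of unit vectors, the sets
\[
S_k=\{\lambda\in K:|\lambda\cdot e_j|\le2^{-j}\ \text{for}\ 1\le j\le k\}
\]
satisfy $\sum_{k\ge1}\nu(S_k)\le C$.
\end{lemma}

\Proof
Take $\nu=(dd^cu)^n$ as above, for the open ball with centre $0$ and radius $2\sqrt n$.
We first show that, for orthonormal vectors $v,v'$ and $t\in\N$,
\begin{equation}\label{cln}
\int_{\{|\lambda\cdot v|\le2^{1-t}\}}\log\frac{\re}{|\lambda\cdot v'|}\,d\nu(\lambda)
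\le\frac{C_0}t\,,
\end{equation}
where $C_0$ depends only on $n$. After a unitary change of coordinates,
$\lambda\cdot v=\lambda_1$ and $\lambda\cdot v'=\lambda_2$. The map
$\Psi(\zeta)=(2^{1-t}\zeta_1^t,\zeta_2,\dots,\zeta_n)$ sends the open polydisk of radius
$2$ onto itself, and is a $t$-sheeted covering away from $\zeta_1=0$. So $t$ times the
integral in (\ref{cln}) equals
\[
\int_{\{\max_j|\zeta_j|\le1\}}\log\frac{\re}{|\zeta_2|}\,\bigl(dd^c(u\circ\Psi)\bigr)^n\,,
\]
and (\ref{cln}) follows from the Chern--Levine--Nirenberg inequality.

For unit vectors $v,v'$, set $d(v,v')=\dist(v,\C v')$. This is the chordal metric on
projective space, and $|\lambda\cdot v'|\le|\lambda\cdot v|+d(v,v')$ for $\lambda\in K$.
For $m\ge0$, put
\[
\delta_m=2^{-2^m},\qquad v_m=e_{2^{m+1}},\qquad E_m=S_{2^{m+1}}\,,
\]
so that the sets $E_m$ decrease and $|\lambda\cdot v_m|\le\delta_m^2$ on $E_m$. Fix
$M\in\N$, and divide $\{0,\dots,M\}$ into blocks of consecutive integers by cutting
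between $m$ and $m+1$ whenever $d(v_m,v_{m+1})>\delta_m$.

Consider a block $\{a,\dots,b\}$. For $a\le m\le b$ we have
$d(v_m,v_b)\le\sum_{l\ge m}\delta_l\le2\delta_m$. Hence, on $E_m$, we have
$|\lambda\cdot v_b|\le\delta_m^2+2\delta_m\le\re\,\delta_m$, that is,
$2^m\log2\le\log(\re/|\lambda\cdot v_b|)$. Applying this to the largest $m$ in the block
for which $\lambda\in E_m$, and noting that $2/\log2<3$, we get
\begin{equation}\label{block}
\sum_{m=a}^b2^m\nu(E_m)\le3\int_{E_a}\log\frac{\re}{|\lambda\cdot v_b|}\,d\nu(\lambda)\,.
\end{equation}
If $a=0$, this is at most $3C_0$, by (\ref{cln}) with $t=1$.

If $a\ge1$, set $t=2^{a-1}$ and $\delta=\delta_{a-1}=2^{-t}$. Then $v_{a-1}=cv_a+sy$,
where $y$ is a unit vector orthogonal to $v_a$, $|c|\le1$ and $s>\delta$. On $E_a$ we have
$|\lambda\cdot v_a|\le\delta^4$ and $|\lambda\cdot v_{a-1}|\le\delta^2$, and so
$|\lambda\cdot y|\le\delta+\delta^3$. Choose a unit vector $v$ in the span of $v_a$ and
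$y$ that is orthogonal to $v_b$. On $E_a$ we then have
$|\lambda\cdot v|\le\delta+\delta^3+\delta^4\le2^{1-t}$. By (\ref{cln}), the right-hand
side of (\ref{block}) is at most $3C_02^{1-a}$.

Summing over the blocks gives $\sum_{m\le M}2^m\nu(E_m)\le9C_0$ for every $M$. As the
sets $S_k$ decrease, $\sum_k\nu(S_k)\le\nu(K)+18C_0$.
\QED

\noindent{\bf Proof of Theorem \ref{open}}\
We may suppose that $R=1$. Apply Lemma \ref{chain} with $\xi_0=0$ and $\theta=1/4$, and
consider the random unit vectors $e_j=2^j(\xi_j-\xi_{j-1})$. Let
$a\notin\sigma(\lambda\cdot F)$, so that $a\ne0$, and take $p(\xi)=\lambda\cdot\xi-a$. If
$\tau>k$ and $1\le j\le k$, then
$|\lambda\cdot e_j|=2^j|p(\xi_j)-p(\xi_{j-1})|\le5\delta2^{-j}$. Hence, for all
$\delta>0$,
\begin{equation}\label{lin}
\log_4\frac\delta{|a|}\le\EE\tau\le
1+\sum_{k\ge1}\PP\bigl(|\lambda\cdot e_j|\le5\delta2^{-j}\ \text{for}\ 1\le j\le k\bigr)\,.
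\end{equation}

(i) Take $\delta=16\varepsilon$. If $\sigma(\lambda\cdot F)$ omits some $a$ with
$|a|\le\varepsilon$, then (\ref{lin}) gives
\[
\sum_{k\ge1}\PP\bigl(|\lambda\cdot e_k|\le80\varepsilon2^{-k}\bigr)\ge1\,.
\]
For a unit vector $v$ and $s\le1$, the set of unit vectors $\lambda$ with
$|\lambda\cdot v|\le s$ has normalized measure $1-(1-s^2)^{n-1}$. So this measure is at
most $(n-1)s^2$ for all $s>0$. By Fubini's theorem, the integral of the above sum over the
sphere is at most $(n-1)(80\varepsilon)^2/3$, and (i) follows.

(ii) The exceptional set $E$ is a cone. It is a $G_\delta$ set, because $\Inv A$ is open.
If $E$ is not pluripolar, then it contains a non-pluripolar compact subset $K$ of the unit
ball. Take $\nu$ and $C$ from Lemma \ref{slabs}, and form the random sets $S_k$ from
$(e_j)$. For $\lambda\in K$, we may let $a\to0$ in (\ref{lin}) with $\delta=1/5$, and so
$\sum_k\PP(\lambda\in S_k)=\infty$. But
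\[
\int_K\sum_k\PP(\lambda\in S_k)\,d\nu(\lambda)=\EE\sum_k\nu(S_k)\le C\,,
\]
a contradiction.
\QED

The bound in (i) is of the right order in both $n$ and $\varepsilon$: for the disk algebra
and $F=(z,0,\dots,0)$, the exceptional set is $\{|\lambda_1|<\varepsilon\}$.

Although a hull need not contain analytic disks, it does retain the following part of the
open mapping theorem.

\begin{corollary}\label{hull}
Let $Y\subseteq\C^n$ be compact, where $n\ge2$, and let $x\in\ph Y\setminus Y$. For all
$\lambda$ outside a pluripolar set, the map $\xi\mapsto\lambda\cdot\xi$ carries every
neighbourhood of $x$ in $\ph Y$ onto a neighbourhood of $\lambda\cdot x$ in $\C$.
\end{corollary}

\Proof
For $0<r<\dist(x,Y)$, the set $X_r=\{\xi\in\ph Y:|\xi-x|\le r\}$ is polynomially convex.
By the local maximum modulus principle, the Shilov boundary of $P(X_r)$ lies in the sphere
$|\xi-x|=r$. Apply Theorem \ref{open}(ii) to $F(\xi)=\xi-x$ in $P(X_r)$, for a sequence of
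radii tending to $0$. A countable union of pluripolar sets is pluripolar.
\QED

If $A$ has dense invertibles, then every element of the dense $G_\delta$ set
$\bigcap_{a\in\Q+\ri\Q}(a+\Inv A)$ has thin spectrum. Our last result shows that, when the
Shilov boundary is proper, the elements with thin spectrum are nevertheless negligible in
the sense of measure: they form a Haar null set. As in \cite{DF}, we call $A$
{\it approximately regular} if every closed subset of $\Phi_A$ is $A$-convex. This
condition implies that $\Gamma_A=\Phi_A$.

\begin{corollary}
Suppose that $\Gamma_A\ne\Phi_A$ or, more generally, that $A$ is not approximately
regular. Then there is a non-zero, finite-dimensional subspace $V$ of $A$ such that, for
every $g\in A$, the set $\{f\in V:\sigma(g+f)\ \text{is thin}\}$ is pluripolar in $V$.

Consequently, if every element of a commutative, unital Banach algebra $A$ has thin
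spectrum, then $A$ is approximately regular, $\Gamma_A=\Phi_A$, and $\Phi_A$ has covering
dimension at most $1$.
\end{corollary}

\Proof
There are a closed set $E\subseteq\Phi_A$ and a point $x\in\Phi_A\setminus E$ with
$|h(x)|\le|h|_E$ for all $h\in A$. Let $B$ be the closure of $A|E$ in $C(E)$. Then $x$
defines a character on $B$, and $\Gamma_B\subseteq E$. An element with thin spectrum in
$A$ also has thin spectrum in $B$. By compactness, there are linearly independent
$f_1,\dots,f_n\in A$ that vanish at $x$ and have no common zero on $E$. Let $V$ be their
span.

Given $g\in A$, apply Theorem \ref{open}(ii) to $(g-g(x),f_1,\dots,f_n)$ in $B$. Let
$u\not\equiv-\infty$ be plurisubharmonic on $\C^{n+1}$ and equal to $-\infty$ on the
exceptional set, and choose $s\ne0$ with $u(s,\cdot)\not\equiv-\infty$. Then
$u(s,s\lambda)=-\infty$ whenever $g+\sum_j\lambda_jf_j$ has thin spectrum. This proves the
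first assertion.

Hence, if all spectra are thin, then $A$ is approximately regular. The closure of its
Gelfand transforms in $C(\Phi_A)$ is then an approximately regular uniform algebra with
dense invertibles and with maximal ideal space $\Phi_A$. By \cite[Theorem 2.2]{DF}, the
maximal ideal space of such an algebra has dimension at most $1$.
\QED

\section{Open questions}

We end with three problems that our methods do not settle.

\begin{enumerate}
\item
Does (a) imply (d) in Theorem \ref{main} when $\cS$ is not an $F_\sigma$ set? In
particular, given an arbitrary polar set $E\subseteq\C$, is there a non-trivial polynomial
hull in $\C^2$ whose image under $z+\lambda w$ has empty interior for every
$\lambda\in E$?
\item
For $n\ge3$, which families of linear functionals on $\C^n$ can simultaneously map a
non-trivial hull onto sets with empty interior? By Corollary \ref{hull}, such a family
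must be pluripolar. This is not sufficient. Indeed, let $\lambda(s)=(1,s,s^2)$. For each
unit vector $v$, the set where $|s|\le1$ and $|\lambda(s)\cdot v|\le2^{-k}$ has area
$O(2^{-k})$, uniformly in $v$. So (\ref{lin}) rules out the pluripolar family
$\{\lambda(s):|s|\le1\}$.
\item
The exceptional set in Corollary \ref{hull} depends on $x$. Is almost every linear
functional an open map on the whole of $\ph Y\setminus Y$?
\end{enumerate}

\medskip
\noindent 2020 Mathematics Subject Classification: 46J10, 32E20, 32U20

\end{document}
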